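\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fan}{\mathcal{S}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[A Torelli Theorem for Complexity One $T$-Varieties]{A Torelli Theorem for Rational Complexity One $T$-Varieties}
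\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cox ring of a rational $T$-variety of complexity one is given by polyhedral data and a configuration of points on $\PP^1$. We show that, from dimension three on, the configuration can be recovered from the $\AA^1$-homotopy type of any sufficiently fine smooth model with marked Picard group: its cross-ratios are secondary products of divisor classes. We also obtain families, with arbitrarily many moduli, of smooth projective cellular threefolds that are determined up to isomorphism by their unmarked $\AA^1$-homotopy type within the family. In dimension two the opposite holds. Any two smooth projective rational surfaces with isometric Picard lattices carry towers of affine bundles with isomorphic total spaces.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
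\label{intro}

We work over the field of complex numbers.

\subsection{Cox rings in complexity one}
\label{coxOne}

Let $X$ be a normal, projective, rational variety with an effective action of a torus $T$ of dimension $\dim X-1$. By \cite{AH,AHS} it is given by a divisorial fan
$$
\fan=\sum_{i=1}^r\fan_i\otimes[p_i].
$$
Here $P=(p_1,\ldots,p_r)$ is a configuration of distinct points of $\PP^1$, and the slices $\fan_i$ are polyhedral subdivisions of $N_\QQ$, where $N$ is the lattice of one-parameter subgroups of $T$.
\\[1ex]
Both kinds of data are visible in the Cox ring. In the presentation of Hausen and S\"u\ss\ \cite{HS}, the slices give the exponents of the relations and $P$ gives their coefficients. Altmann and Petersen \cite{AP} describe $\Cox(X)$ by a polyhedral divisor. If the class group is torsion free, then this divisor lives on $\PP^1$, its coefficients are built from the slices, and it is supported on $P$. Thus $P$ is the continuous part of the Cox ring, and it has no toric counterpart.

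\subsection{The Torelli problem}
\label{problem}

Assume that $X$ is smooth, fix the polyhedral data, and let $P$ vary. This changes neither the diffeomorphism type of $X$ nor its Chow ring. Since $X$ is paved by affine spaces, its Hodge structures and its motive are sums of Tate objects, so these are constant as well. One may ask whether $P$ is seen by any homotopy invariant at all.
\\[1ex]
We consider two notions of homotopy. An \emph{affine bundle} is a torsor under a vector bundle. Two smooth varieties are \emph{bundle equivalent}, written $X\sim X'$, if there are morphisms $X\leftarrow W\to X'$ which are both composites of affine bundles. Fiber products show that this is an equivalence relation. For quasiprojective varieties, $W$ can be taken to be affine \cite{Jou}. The weaker notion is that of an \emph{$\AA^1$-equivalence}, i.e.\ an isomorphism in the unstable homotopy category of Morel and Voevodsky \cite{MV}.

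\subsection{Dimension at least three}
\label{dimThree}

The Picard group of a smooth variety as in (\ref{coxOne}) has a presentation which does not involve $P$, cf.\ (\ref{slices}). An $\AA^1$-equivalence between two varieties with the same polyhedral data is called \emph{marked} if it induces the identity on this group.

\begin{theorem}
\label{th-marked}
Let $X$ be as in (\ref{coxOne}) with $\dim X\geq 3$. There are subdivisions $\fan_i'$ of the slices, not depending on $P$, such that $\sum_i\fan_i'\otimes[p_i]$ defines a smooth projective equivariant modification $Y_P\to X$ with the following property: A marked $\AA^1$-equivalence between $Y_P$ and $Y_{P'}$ exists if and only if $P$ and $P'$ are projectively equivalent. The same holds for all finer subdivisions that define a smooth projective variety.
\end{theorem}

So the polyhedral data and the marked homotopy type of $Y_P$ determine $X$ and its Cox ring. The theorem follows from an explicit period formula, Theorem~\ref{th-period}, which is valid for every smooth projective variety fibered over $\PP^1$.
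\\[1ex]
For the simplest slices no marking is needed. Split $\{1,\ldots,r\}=I\sqcup J$ with $\#I,\#J\geq 2$, and let $X_P$ be the blow-up of $(\PP^1)^3$ along the disjoint lines
$$
\{p_i\}\times\{0\}\times\PP^1\quad(i\in I)
\hspace{2em}\mbox{and}\hspace{2em}
\{p_j\}\times\PP^1\times\{0\}\quad(j\in J).
$$
The torus $(\CC^*)^2$ acts through the last two factors.

\begin{theorem}
\label{th-global}
For two split configurations $P$ and $P'$, the following are equivalent:
\begin{enumerate}
\item $X_P$ and $X_{P'}$ are $\AA^1$-equivalent.
\item $X_P$ and $X_{P'}$ are bundle equivalent.
\item $X_P$ and $X_{P'}$ are isomorphic.
\item An automorphism of $\PP^1$ maps the two parts of $P$, as sets and in some order, onto the two parts of $P'$.
\end{enumerate}
\end{theorem}

In particular, the $\AA^1$-homotopy types of these cellular threefolds have $r-3$ moduli.

\subsection{Surfaces}
\label{dimTwo}

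The assumption on the dimension cannot be dropped. For surfaces, the moduli disappear even under the stronger of the two relations, and no torus action is needed for this.

\begin{theorem}
\label{th-surfaces}
Two smooth projective rational surfaces are bundle equivalent if and only if their Picard lattices are isometric. In particular, each of them is bundle equivalent to a toric surface.
\end{theorem}

This applies to all cubic surfaces, and also to surfaces whose Cox ring is not finitely generated. Taking products with $\PP^1$, one sees that the passage to a finer model in Theorem~\ref{th-marked} cannot be omitted either.

\subsection{Earlier work}
\label{earlier}

Asok and Morel \cite{AM} classified smooth projective rational surfaces up to $\AA^1$-equivalence. Theorem~\ref{th-surfaces} realizes their equivalence classes by isomorphisms of affine varieties. Its proof uses the matrices of Cohn \cite{Cohn}, and the device of recording a function in auxiliary variables, familiar from the study of embeddings and of stable isomorphisms \cite{Sri,Asa}.
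\\[1ex]
Carlson, Clemens and Morgan \cite{CCM} discovered that the homotopy type of a simply connected projective manifold can have periods that are invisible in cohomology. Their periods are Abel--Jacobi invariants of cycles, and such invariants vanish for our varieties. The product that we use instead is modeled on the Bianchi--Massey tensor of Crowley and Nordstr\"om \cite{CN}. In the basic example its value is the pairing of two disjoint, rationally trivial cycles from Bloch's theory of biextensions \cite{Bloch}. Massey products in Deligne cohomology were studied by Deninger \cite{Den}. We are not aware of an earlier family of smooth projective cellular varieties whose $\AA^1$-homotopy type was shown to have moduli.

\subsection{}
\label{plan}
Section~\ref{recall} collects the facts on $T$-varieties and $K$-cohomology that we need. Section~\ref{secondary} introduces the secondary product and computes it for a fibration over $\PP^1$; it makes no use of a torus action. Theorems~\ref{th-marked} and~\ref{th-global} are proved in Section~\ref{torelli}, and Theorem~\ref{th-surfaces} in Section~\ref{surfaces}. Examples follow in Section~\ref{ex}.

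%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$T$-Varieties and $K$-Cohomology}
\label{recall}

\subsection{Slices and markings}
\label{slices}

Let $\fan_1,\ldots,\fan_r$ be polyhedral subdivisions of $N_\QQ$ with a common tailfan $\Sigma$. For each configuration $P$ they define a complete $T$-variety $Y_P$ with a morphism $\pi:Y_P\to\PP^1$. This is the case $\deg\fan=\emptyset$ in the language of \cite[Section~2]{AP}. The general fiber is the toric variety of $\Sigma$. A neighborhood of the fiber over $p_i$ is an open subset of the toric variety whose fan is the cone over $\fan_i\times\{1\}$. Every $X$ as in (\ref{coxOne}) is dominated by the variety $Y_P$ with the same slices, and subdivisions of the slices give further equivariant modifications.
\\[1ex]
The class group of $Y_P$ is generated by the horizontal divisors $D_\varrho$, for the rays $\varrho$ of $\Sigma$, and by the components $D_{i,v}$ of $\pi^{-1}(p_i)$, for the vertices $v$ of $\fan_i$. By \cite[Corollary~2.3]{AP}, the relations among these generators do not depend on $P$. This is the marking of (\ref{dimThree}).

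\subsection{$K$-cohomology}
\label{kcoh}

For a smooth variety $Y$, let $\cK=\bigoplus_q\cK_q$ be the Zariski sheaf of Milnor $K$-rings. We write $\{t\}$ for the section of $\cK_1=\cO_Y^*$ given by a unit $t$, so that $\{tt'\}=\{t\}+\{t'\}$. The following facts are standard, cf.\ \cite{Rost,Kerz,MVW}.
\begin{enumerate}
\item[(a)] The cohomology of $\cK_q$ is computed by the Gersten complex. Hence $H^q(Y,\cK_q)=\CH^q(Y)$, and $H^q_Z(Y,\cK_q)$ is the Chow group $\CH^q_Z(Y)$ with supports in a closed subset $Z$. Up to sign, the cup product is commutative and induces the intersection product.
\item[(b)] The groups $H^p(Y,\cK_q)$ agree with their Nisnevich versions, and they do not change if $Y$ is replaced by $Y\times\AA^1$.
\item[(c)] If $Y$ is projective of dimension $n$, then Weil reciprocity gives a homomorphism $H^n(Y,\cK_{n+1})\to\CC^*$. It sends $\{\lambda\}z$ to $\lambda^{\deg z}$ for $\lambda\in\CC^*$ and $z\in\CH^n(Y)$.
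\end{enumerate}
In formulas involving cup products, $\pm$ denotes a sign which depends only on conventions.

\subsection{Cochains}
\label{cochains}

The cosimplicial Godement resolution of $\cK$ is a flasque sheaf of differential graded rings. Its global sections form a dg ring $(\cC(Y),\partial)$ which is contravariant in $Y$ and has cohomology $H^*(Y,\cK)$. The cochains supported in $Z$ compute $H^*_Z(Y,\cK)$. Two cochains with disjoint supports have product zero.
\\[1ex]
The functor $\cC$ extends to simplicial presheaves by homotopy limits, and by (b) the extension takes $\AA^1$-weak equivalences to quasi-isomorphisms. Thus an $\AA^1$-equivalence $\varphi$ between smooth varieties induces a ring isomorphism $\varphi^*$ on $H^*(-,\cK)$ which comes from a chain of quasi-isomorphisms of dg rings. Since $\varphi$ commutes with the maps to the point, $\varphi^*$ fixes the constants $\{\lambda\}$.

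%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Secondary Product of Divisors}
\label{secondary}

\subsection{Definition}
\label{defMu}

Let $Y$ be smooth. A \emph{system} on $Y$ consists of finitely many classes $a_s,b_s,c_t,d_t\in\Pic(Y)$ such that, in $\CH^2(Y)$,
$$
\sum_s a_sb_s=0,\qquad \sum_t c_td_t=0,\qquad
b_sc_t=a_sd_t=0\quad\mbox{for all } s,t.
$$
Represent the classes by cocycles, denoted by the same letters. Choose cochains $x$ and $y_{st}$ of degree one with $\partial x=\sum_sa_sb_s$ and $\partial y_{st}=b_sc_t$. Then
$$
m_t:=xc_t+\sum_s a_sy_{st}
$$
is a cocycle, and we define the \emph{period} of the system as
$$
\mu:=\sum_t\,[m_t]\,d_t\;\in\;H^3(Y,\cK_4).
$$

\begin{lemma}
\label{lem-mu}
The period does not depend on the choices. If $\varphi$ is an $\AA^1$-equivalence, then $\varphi^*$ takes systems to systems and preserves their periods.
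\end{lemma}

\begin{proof}
Adding a cocycle $\xi$ to $x$ changes $\mu$ by $[\xi]\sum_tc_td_t=0$. Adding it to $y_{st}$ changes $\mu$ by $a_s[\xi]d_t=\pm[\xi]a_sd_t=0$.

It remains to vary the representatives. If $a_s$ is changed by $\partial\alpha$, then we add $\alpha b_s$ to $x$, and $m_t$ changes by $\partial(\alpha y_{st})$. If $b_s$ is changed by $\partial\beta$, then we add $-a_s\beta$ to $x$ and $\beta c_t$ to $y_{st}$, and $m_t$ does not change. If $c_t$ is changed by $\partial\gamma$, then we add $-b_s\gamma$ to $y_{st}$, and $m_t$ changes by $-\partial(x\gamma)$.

Thus the period is natural for homomorphisms of dg rings, and the second claim follows from (\ref{cochains}).
\end{proof}

\subsection{The lattices of a fibration}
\label{lattices}

Let $Y$ be smooth and projective, and let $\pi:Y\to\PP^1$ be a surjective morphism with generic fiber $F$. Choose distinct points $p_1,\ldots,p_r$ and a coordinate $\tau$ on $\PP^1$ in which all of them are finite. Put $Y_i:=\pi^{-1}(p_i)$. We denote by $f\in\Pic(Y)$ the class of a fiber and by $f_i\in\CH^1_{Y_i}(Y)$ the class of the divisor $\pi^*[p_i]$.
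\\[1ex]
The product of $f_i$ with any vertical divisor vanishes in $\CH^2_{Y_i}(Y)$, because $\cO_Y(f)$ is trivial on each fiber. So $f_ih\in\CH^2_{Y_i}(Y)$ is well defined for $h\in\Pic(F)$. We set
$$
\Lambda_i:=\Big\{h\in\Pic(F)\;\Big|\; f_ih=\sum_s a_sb_s \mbox{ in } \CH^2_{Y_i}(Y)
\mbox{ for divisors $a_s,b_s$ supported in $Y_i$}\Big\}.
$$
Now let $I,J\subseteq\{1,\ldots,r\}$ be disjoint and non-empty, and suppose we are given
$$
h_l\in\Lambda_l\quad(l\in I\cup J)
\hspace{1.5em}\mbox{with}\hspace{1.5em}
\sum_{i\in I}h_i=\sum_{j\in J}h_j=0.
$$
For each $l$, choose an expression of $f_lh_l$ as in the definition of $\Lambda_l$. Let $(a_s,b_s)$ run through the pairs of divisors occurring for $l\in I$, and $(c_t,d_t)$ through those occurring for $l\in J$. Since different fibers are disjoint, this is a system.

\begin{theorem}
\label{th-period}
The period of this system is
$$
\mu=\pm\sum_{i\in I,\;j\in J}\{p_j-p_i\}\,f\,h_ih_j.
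$$
\end{theorem}

\begin{proof}
Lift the $h_l$ to $\Pic(Y)$ in such a way that both sums remain zero, and represent the lifts by cocycles. Represent $f_l$ by the pullback of a cocycle on $\PP^1$ supported in $p_l$. Put $Z:=\bigcup_{i\in I}Y_i$ and $Z':=\bigcup_{j\in J}Y_j$. We choose the cocycles $a_s,b_s$ with support in $Z$ and $c_t,d_t$ with support in $Z'$, representing the given divisors in cohomology with supports. Then $b_sc_t=0$ holds for the cochains themselves. So we may take $y_{st}=0$, and $\mu$ is the class of $x\sum_tc_td_t$.

Fix $i_0\in I$. On $\PP^1$ we have $f_i-f_{i_0}=\partial\theta_i$ for a cochain $\theta_i$ of degree zero. Away from $p_i$ and $p_{i_0}$ it is a cocycle, hence a unit, and the divisor of this unit is $\pm([p_i]-[p_{i_0}])$. After subtracting a constant, we therefore have
$$
\theta_i=\pm\{t_i\}\quad\mbox{on }\PP^1\setminus\{p_i,p_{i_0}\},
\hspace{1.5em}\mbox{where}\hspace{0.7em}
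t_i:=\frac{\tau-p_i}{\tau-p_{i_0}}.
$$
In $H^2_Z(Y,\cK_2)$, the class of $\sum_sa_sb_s$ equals $\sum_if_ih_i=\sum_i(f_i-f_{i_0})h_i$. Hence we can take $x=\sum_i\theta_ih_i+x_0$ with $x_0$ supported in $Z$. Similarly, $\sum_tc_td_t=\sum_jf_jh_j+\partial x_0'$ with $x_0'$ supported in $Z'$.

In the product of these two expressions, the terms containing $x_0$ vanish. Since $\theta_ih_i$ is closed outside $Z$, the term $\theta_ih_i\,\partial x_0'$ is a coboundary. This leaves
$$
\mu=\sum_{i,j}\,[\theta_ih_if_jh_j].
$$
The summand for $(i,j)$ is supported in $Y_j$, so it can be computed in $H^3_{Y_j}(Y\setminus Z,\cK_4)$, where all four factors are cocycles. The tame symbol identifies $H^1_{p_j}(\PP^1,\cK_2)$ with $\CC^*$ and shows that $\{t_i\}f_j=\{t_i(p_j)\}f_j$. Thus
$$
\mu=\pm\sum_{i,j}\big(\{p_j-p_i\}-\{p_j-p_{i_0}\}\big)\,f\,h_ih_j,
$$
and the terms containing $p_{i_0}$ cancel because $\sum_ih_i=0$.
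\end{proof}

\subsection{Cross-ratios}
\label{crossRatios}

For distinct indices $i,i',j,j'$ put
$$
\lambda_{ii'jj'}(P):=\frac{(p_j-p_i)(p_{j'}-p_{i'})}{(p_{j'}-p_i)(p_j-p_{i'})}.
$$
If $h\in\Lambda_i\cap\Lambda_{i'}$ and $k\in\Lambda_j\cap\Lambda_{j'}$, then we can apply Theorem~\ref{th-period} to $h_i=-h_{i'}=h$ and $h_j=-h_{j'}=k$. The result is
\begin{equation}
\label{eq-cross}
\mu=\pm\{\lambda_{ii'jj'}(P)\}\,fhk.
\end{equation}
If $\{1,\ldots,r\}=I\sqcup J$ with $\#I,\#J\geq2$, then the numbers $\lambda_{ii'jj'}(P)$ with $i,i'\in I$ and $j,j'\in J$ determine $P$ up to projective equivalence. Indeed, normalize one point of the first part and two points of the second. The cross-ratios then give all points of the first part, and two of these give all points of the second.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Torelli Theorems}
\label{torelli}

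\subsection{A criterion}
\label{criterion}

Let $Y_P$ be as in (\ref{slices}), smooth and projective of dimension $n$. An identity in $\CH^2_{Y_i}(Y_P)$ between products of invariant divisors can be checked in any neighborhood of $Y_i$, hence in the toric variety of the cone over $\fan_i$. Thus $\Lambda_i$ depends only on $\fan_i$, and the expressions chosen in (\ref{lattices}) are valid for all $P$ at once.

\begin{corollary}
\label{cor-criterion}
Let $\{1,\ldots,r\}=I\sqcup J$ with $\#I,\#J\geq 2$. Assume that there are
$$
h\in\bigcap_{i\in I}\Lambda_i,\qquad k\in\bigcap_{j\in J}\Lambda_j,\qquad z\in\CH^{n-3}(Y_P)
$$
with $d:=\deg(fhkz)\neq0$. Then, up to projective equivalence, there are only finitely many $P'$ admitting a marked $\AA^1$-equivalence between $Y_P$ and $Y_{P'}$. If $d=\pm1$, then $P$ is the only one.
\end{corollary}

\begin{proof}
A marked equivalence identifies the systems of (\ref{crossRatios}) on the two varieties, and it preserves the class $fhk$. By Lemma~\ref{lem-mu} and \eqref{eq-cross},
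$$
\{\lambda_{ii'jj'}(P)\}\,fhk=\{\lambda_{ii'jj'}(P')\}\,fhk
\quad\mbox{in } H^3(Y_P,\cK_4).
$$
Multiplying by $z$ and applying (\ref{kcoh})(c), we obtain $\lambda_{ii'jj'}(P)^d=\lambda_{ii'jj'}(P')^d$. The claim follows from (\ref{crossRatios}).
\end{proof}

\subsection{The threefolds $X_P$}
\label{threefolds}

Let $S_I$ be the blow-up of $\PP^1\times\PP^1$ in the points $(p_i,0)$, $i\in I$, and define $S_J$ in the same way. Then
$$
X_P=S_I\times_{\PP^1}S_J.
$$
The tailfan consists of the four quadrants. The slices have the vertices $(0,0),(1,0)$ for $i\in I$ and $(0,0),(0,1)$ for $j\in J$.
\\[1ex]
Let $f,h,k$ be the pullbacks of a point from the three factors of $(\PP^1)^3$, and let $E_1,\ldots,E_r$ be the exceptional divisors. These classes form a basis of $\Pic(X_P)$, and $fhk$ is the class of a point. For $i\in I$ and $j\in J$ we have
\begin{equation}
\label{eq-squares}
E_i^2=-f_ih
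\hspace{1.5em}\mbox{and}\hspace{1.5em}
E_j^2=-f_jk
\end{equation}
with supports in the respective fibers. These identities are pulled back from $S_I$ and $S_J$, where a zero-cycle on a fiber is determined by its degree. For the same reason, they remain true if $E_l$ is replaced by any divisor $\pm E_l+mf_l$ with $m\in\ZZ$.

\subsection{Proof of Theorem~\ref{th-marked}}
\label{proofMarked}

A projective equivalence of the configurations induces a marked isomorphism. For the converse we may assume that $r\geq 4$, and we choose a splitting $I\sqcup J$ as above.
\\[1ex]
Since $\dim T\geq2$, there is a split surjection $T\to(\CC^*)^2$. It defines an equivariant rational map $X\dashrightarrow X_P$ over $\PP^1$. The normalization of its graph is projective, and its slices are the common refinements of the $\fan_i$ and the preimages of the slices of $X_P$. By toroidal resolution \cite{KKMS}, there are further subdivisions $\fan_i'$, not depending on $P$, such that $Y_P$ is smooth and projective. For these and for all finer subdivisions we have a morphism $Y_P\to X_P$.
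\\[1ex]
Pulling back \eqref{eq-squares}, we see that $h\in\Lambda_i$ for $i\in I$ and $k\in\Lambda_j$ for $j\in J$. Let $T'\subseteq T$ be a subtorus mapping isomorphically onto $(\CC^*)^2$, and let $z$ be the closure of $(\PP^1\setminus P)\times T'$ in $Y_P$. It maps birationally onto $X_P$, so $\deg(fhkz)=1$. Now Corollary~\ref{cor-criterion} applies.
\qed

\subsection{Isomorphisms of Chow rings}
\label{chowIso}

To remove the marking for $X_P$, we have to know how an arbitrary equivalence acts on divisors. Objects belonging to $P'$ carry a prime.

\begin{lemma}
\label{lem-chow}
Let $\psi:\CH^*(X_{P'})\to\CH^*(X_P)$ be an isomorphism of graded rings. After possibly interchanging the two parts of $P'$ and renumbering its points, we have $I'=I$, $J'=J$, and $\psi(E_l')=\pm E_l+m_lf$ with $m_l\in\ZZ$ for all $l$.
\end{lemma}

\begin{proof}
The classes $fh$, $fk$, $hk$, $kE_i$, $hE_j$ with $i\in I$, $j\in J$ form a basis of $\CH^2(X_P)$. For a real class $D=\alpha f+\beta h+\gamma k+\sum_le_lE_l$ we have
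\begin{align*}
D^2={}&\Big(2\alpha\beta-\sum_{i\in I}e_i^2\Big)fh+\Big(2\alpha\gamma-\sum_{j\in J}e_j^2\Big)fk\\
&+2\beta\gamma\,hk+2\gamma\sum_{i\in I}e_i\,kE_i+2\beta\sum_{j\in J}e_j\,hE_j.
\end{align*}
If $D^2=0$, then $\beta\gamma=0$. If moreover $\gamma=0$, then all $e_j$ vanish, and if $\beta=0$, then all $e_i$ vanish. So the real classes of square zero form the union of the isotropic cones of $\Pic(S_I)_\RR$ and $\Pic(S_J)_\RR$.

These cones are irreducible quadrics which span the two subspaces, and neither contains the other. After a possible interchange, $\psi$ therefore maps $\Pic(S_{I'})$ onto $\Pic(S_I)$ and $\Pic(S_{J'})$ onto $\Pic(S_J)$. The two lattices meet in $\ZZ f$, so $\psi(f')=\pm f$.

The products of two classes in $\Pic(S_I)$ generate $\ZZ fh$. Hence $\Pic(S_{I'})\to\Pic(S_I)$ preserves the intersection form up to sign. As the signature is $(1,\#I+1)$, it is an isometry. The classes in $\Pic(S_I)$ which are orthogonal to $f$ and have square $-1$ are exactly the $\pm E_i+mf$. The same applies to $J$.
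\end{proof}

\subsection{Proof of Theorem~\ref{th-global}}
\label{proofGlobal}

The implications $(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$ are clear. Let $\varphi$ be an $\AA^1$-equivalence, and apply Lemma~\ref{lem-chow} to $\psi=\varphi^*$. We have $\psi(f'h'k')=\varepsilon\,fhk$ with $\varepsilon\in\{1,-1\}$.
\\[1ex]
For $i\neq i'$ in $I$ and $j\neq j'$ in $J$, consider the system on $X_{P'}$ given by the relations
$$
(E_{i'}')^2-(E_i')^2=0
\hspace{1.5em}\mbox{and}\hspace{1.5em}
(E_{j'}')^2-(E_j')^2=0.
$$
Its period is given by \eqref{eq-cross}. By the last sentence of (\ref{threefolds}), so is the period of its image under $\psi$. Lemma~\ref{lem-mu} and (\ref{kcoh})(c) yield
$$
\lambda_{ii'jj'}(P)=\lambda_{ii'jj'}(P')^{\varepsilon}
\quad\mbox{for all } i,i',j,j'.
$$
If $\varepsilon=1$, then (4) follows from (\ref{crossRatios}).
\\[1ex]
Let $\varepsilon=-1$. If one of the parts has two elements, then interchanging them inverts all cross-ratios, and we are in the previous case. Otherwise $\#I,\#J\geq3$. The equations say that the matrices
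$$
(p_j-p_i)_{i\in I,\,j\in J}
\hspace{1.5em}\mbox{and}\hspace{1.5em}
\big(1/(p_j'-p_i')\big)_{i\in I,\,j\in J}
$$
differ only by a rescaling of rows and columns. This is impossible, since the first one has rank two, whereas the second is a Cauchy matrix and has rank at least three.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rational Surfaces}
\label{surfaces}

This section is devoted to Theorem~\ref{th-surfaces}. We will move the center of a blow-up by an automorphism that is defined only over an affine chart, and then extend it across the boundary.

\subsection{Extending automorphisms}
\label{extending}

The following lemma replaces a cut-off function.

\begin{lemma}
\label{lem-extend}
Let $B$ be a smooth variety, $D\subseteq B$ a reduced divisor, and $\Omega$ an open neighborhood of $D$. Let $G$ be an automorphism of the variety $(B\setminus D)\times\AA^m$ which fixes every point on the graph of a morphism $a:\Omega\setminus D\to\AA^m$. Then there are affine bundles $W$ and $W'$ over $B$, both equal to $(B\setminus D)\times\AA^m$ over $B\setminus D$, such that $G$ extends to an isomorphism $W\to W'$.
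\end{lemma}

Note that $G$ is not required to commute with the projection to $B\setminus D$.

\begin{proof}
Let $V$ be the vector of coordinates on $\AA^m$, and put $z:=V-a$. Then $G^*z\equiv Lz$ modulo $(z)^2$ for some $L\in\GL_m(\cO(\Omega\setminus D))$. Cover $\Omega$ by finitely many open sets $\Spec A$ on which $D$ has an equation $\delta$. For an integer $M$, we define $W$ and $W'$ by gluing to $(B\setminus D)\times\AA^m$ the charts
$$
\Spec A[v],\quad v:=\delta^{-M}z,
\hspace{1.5em}\mbox{and}\hspace{1.5em}
\Spec A[v'],\quad v':=\delta^{-M}L^{-1}z,
$$
respectively. All transition maps are affine linear, so these are affine bundles.

Let $R$ be the localization of $A[\delta^{-1}][z]$ at $1+(z)$. It consists of the rational functions which are regular along the graph of $a$ over $\Spec A[\delta^{-1}]$. Hence $G^*$ preserves $R$ and is the identity modulo $(z)$. An element of $(z)^jR$ is a quotient of an element of $\delta^{-c}(z)^jA[z]$ by an element of $1+\delta^{-c}(z)A[z]$, for some $c$ that does not depend on $M$. If $M>c$, then it lies in $\delta^{jM-c}\cO_{W,w}$ for every point $w$ of $\Spec A[v]$ over $D$.

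Let $b$ run through a finite set of generators of $A$ containing $\delta$. We apply the previous remark with $j=1$ to $G^*b-b$, and with $j=2$ to the entries of $G^*(L^{-1}z)-z$. For large $M$ it shows that the following functions are regular at $w$ and satisfy, modulo $\delta\cO_{W,w}$,
$$
G^*b\equiv b,\qquad
\frac{G^*\delta}{\delta}\equiv1,\qquad
G^*v'=\Big(\frac{G^*\delta}{\delta}\Big)^{-M}\delta^{-M}\,G^*(L^{-1}z)\equiv v.
$$
Thus $G$ extends to a morphism $W\to W'$. The same argument, with $L^{-1}z$ in place of $z$, extends $G^{-1}$ to a morphism $W'\to W$.
\end{proof}

\subsection{Axes}
\label{axes}

Let $S$ be a smooth projective surface, $C\subseteq S$ a smooth rational curve, and $e\in C$. We call $(C,e)$ an \emph{axis} if there is an open subset $U\cong\AA^2$ of $S$ with coordinates $x,y$ such that
\begin{enumerate}
\item[(i)] $C\cap U=C\setminus\{e\}=\{y=0\}$, and
\item[(ii)] the functions $1/x$ and $y$ are regular at $e$, and $S\setminus U$ is the zero set of $1/x$ near $e$.
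\end{enumerate}
Since $1/x$ is a local parameter on $C$, the reduced curve $S\setminus U$ is then smooth at $e$ and transversal to $C$.

\begin{lemma}
\label{lem-move}
If $(C,e)$ is an axis and $p,q\in C\setminus\{e\}$, then $\Bl_pS\sim\Bl_qS$.
\end{lemma}

\begin{proof}
We may assume that $p=(0,0)$ and $q=(c,0)$. By \cite{Jou} there is an affine bundle $B\to S$ with $B$ affine. Vector bundles on $\AA^2$ are trivial, so the part of $B$ over $U$ is $U\times\AA^l$. Let $D\subseteq B$ be its complement, and let $\wt C$ be the preimage of $C$.

Choose an affine open neighborhood $\Omega$ of $D$ which misses the fiber over $p$. By transversality, the function $1/x$ on $\wt C\cap\Omega$ and the function $0$ on $D$ agree on the scheme-theoretic intersection. Hence both are restrictions of some $\alpha\in\cO(\Omega)$. After shrinking $\Omega$, the function $1-c\alpha$ is a unit. On the affine variety $\Omega\setminus D$, the ideal of $\wt C$ is generated by $y$, so there is a $\beta$ with $\alpha x+\beta y=1$. The vectors
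$$
\xi_0:=(x-c,\,y),\qquad \xi_1:=(-\beta,\,\alpha),\qquad \xi_2:=(x,\,y)
$$
satisfy $\det(\xi_0,\xi_1)=1-c\alpha$ and $\det(\xi_2,\xi_1)=1$.

For $(\omega,\eta)\in\AA^1\times\AA^2$, consider the transvection $\xi\mapsto\xi+\omega\det(\eta,\xi)\,\eta$. This defines a morphism $\AA^3\to\SL_2$. If $\det(\xi',\xi)$ is a unit, then the transvection with $\eta=\xi'-\xi$ and $\omega=\det(\xi',\xi)^{-1}$ takes $\xi$ to $\xi'$. Composing two of them, we obtain morphisms
$$
g:\AA^6\to\SL_2
\hspace{1em}\mbox{and}\hspace{1em}
a:\Omega\setminus D\to\AA^6
\hspace{1em}\mbox{with}\hspace{1em}
g(a)\,\xi_0=\xi_2.
$$
Therefore the automorphism
$$
G(\xi,u,V):=\big(g(V)(\xi-q),\,u,\,V\big)
$$
of $U\times\AA^l\times\AA^6$ fixes the graph of $a$ pointwise. Moreover, it maps the fiber over $q$ onto the fiber over $p$.

By Lemma~\ref{lem-extend}, $G$ extends to an isomorphism $W\to W'$ of two towers of affine bundles over $S$. Blowing up the two fibers gives $W\times_S\Bl_qS\cong W'\times_S\Bl_pS$.
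\end{proof}

\begin{lemma}
\label{lem-axis}
Let $(C,e)$ be an axis on $S$, and let $o\in S$. Then the strict transform of $C$ in $\Bl_oS$, together with its point over $e$, is an axis.
\end{lemma}

\begin{proof}
If $o\notin U$, then we keep $U$, $x$ and $y$. Let $o=(x_0,y_0)\in U$. If $y_0\neq0$, then we remove from $\Bl_oU$ the strict transform of $\{y=y_0\}$ and use the coordinates $(x-x_0)/(y-y_0)$ and $y$. If $y_0=0$, then we remove the strict transform of $\{x=x_0\}$ and use $x$ and $y/(x-x_0)$. In both cases, (ii) shows that the closure of the removed line misses $e$, and that (i) and (ii) hold for the new chart.
\end{proof}

\begin{corollary}
\label{cor-move}
If $S$ is obtained from a Hirzebruch surface $\mathbb F_n$ by successive blow-ups of points, then $\Bl_pS\sim\Bl_qS$ for all $p,q\in S$.
\end{corollary}

\begin{proof}
Call a curve $C$ \emph{good} if $(C,e)$ is an axis for every $e\in C$. The fibers of $\mathbb F_n$ are good, as one sees by trivializing $\mathbb F_n$ over an affine line. A section $\sigma$ with $\sigma^2=-n$ is good: remove a disjoint section and the fiber through $e$, and note that $1/x$ and $x^ny$ are local coordinates at $e$.

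The exceptional curve in the blow-up of the origin of $\AA^2$ is good as well. If $e$ is the direction of the line $\{s=0\}$ in linear coordinates $s,t$, then we take $x=t/s$ and $y=s$. By induction, every surface in the sequence from $\mathbb F_n$ to $S$ is covered by copies of $\AA^2$, so each new exceptional curve is good.

By Lemma~\ref{lem-axis}, the strict transform of $\sigma$ and all components of all fibers of $S\to\PP^1$ are good. Any two points of $S$ are joined by a chain of such curves, and we apply Lemma~\ref{lem-move} to each link.
\end{proof}

\subsection{Proof of Theorem~\ref{th-surfaces}}
\label{proofSurfaces}

Bundle equivalent surfaces have isomorphic Chow rings. The Chow ring determines the rank and the parity of the Picard lattice, and hence its isometry class.
\\[1ex]
Conversely, $\PP^2$ is the only surface of Picard number one. On $\PP^1$ there is an exact sequence
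$$
0\to\cO(-1)\to\cO\oplus\cO(n)\to\cO(n+1)\to0.
$$
It splits on an affine bundle with affine total space. Projectivizing, we get $\mathbb F_n\sim\mathbb F_{n+2}$, which settles the case of Picard number two.
\\[1ex]
Any other rational surface arises from some $\mathbb F_n$ by $k\geq1$ successive blow-ups. By Corollary~\ref{cor-move}, we may move the last center to a general point of $\mathbb F_n$. This blow-up then commutes with the others, and we perform it first. After $k$ such steps, the centers are distinct points of $\mathbb F_n$. Using the corollary again, we may move them to any $k$ distinct points.
\\[1ex]
For $n\geq1$, the blow-up of $\mathbb F_n$ in a point outside the negative section is a blow-up of $\mathbb F_{n-1}$. By descending induction on $n$, our surface is bundle equivalent to the blow-up of $\mathbb F_0$ in $k$ prescribed points. So all rational surfaces of Picard number $k+2$, including the toric ones, are bundle equivalent.
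\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}
\label{ex}

\subsection{Four special fibers}
\label{fourFibers}

The next two examples have the same Cox ring up to free variables, and opposite behavior.

\begin{example}
\label{ex-four}
Let $X_\lambda$ be the threefold $X_P$ for the two parts $\{1,\lambda\}$ and $\{0,\infty\}$. It has Picard number seven. By \cite{HS}, its Cox ring is a polynomial ring in four variables over
$$
R_\lambda:=\CC[T_1,\ldots,T_8]\big/\big(T_1T_2-T_5T_6+T_7T_8,\;\;T_3T_4-T_5T_6+\lambda\,T_7T_8\big).
$$
The polyhedral divisor of \cite[Theorem~1.2]{AP} has four coefficients, each the sum of an edge and the tailcone, placed at $1,\lambda,0,\infty$. The period attached to the relations $E_1^2=E_2^2$ and $E_3^2=E_4^2$ is $\pm\{\lambda\}$ times the class of a point. By Theorem~\ref{th-global}, $X_\lambda$ and $X_{\lambda'}$ are $\AA^1$-equivalent exactly if $\lambda'=\lambda^{\pm1}$.
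\end{example}

\begin{example}
Let $S_\lambda$ be the blow-up of $\PP^1\times\PP^1$ in the points $(p,0)$ with $p=1,\lambda,0,\infty$. The threefold $S_\lambda\times\PP^1$ is again a blow-up of $(\PP^1)^3$ along four lines, and its Cox ring is again a polynomial ring in four variables over $R_\lambda$. Now all four lattices $\Lambda_i$ are generated by the same class $h$, and $h^2=0$. So the periods of Theorem~\ref{th-period} vanish. This has to be so: by Theorem~\ref{th-surfaces}, all these threefolds are bundle equivalent to a single toric variety.
\end{example}

\subsection{Fields of definition}
\label{fields}

Finally, the homotopy type of a cellular variety need not have a model over a number field.

\begin{example}
Suppose that $X_\lambda$ is $\AA^1$-equivalent to a smooth variety defined over $\overline{\QQ}$, for instance a toric one. Conjugating by an automorphism $\gamma$ of $\CC$ over $\overline{\QQ}$, we see that $X_{\gamma(\lambda)}$ is $\AA^1$-equivalent to $X_\lambda$. By Example~\ref{ex-four}, $\gamma(\lambda)=\lambda^{\pm1}$ for all $\gamma$, so $\lambda$ is algebraic. For transcendental $\lambda$, the threefold $X_\lambda$ therefore has the $\AA^1$-homotopy type of no smooth variety defined over $\overline{\QQ}$, although its motive is a sum of Tate motives.
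\end{example}

\end{document}
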